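# Complex Hessian equations with cone singularities along a divisor

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper solves the complex Hessian equation, and a general class of concave fully nonlinear equations, on a compact Kähler manifold with arbitrary cone angles in $(0,2\pi)$ along a simple normal crossing divisor. The proof rests on a Liouville theorem for products of cones and on an Evans–Krylov estimate up to the divisor that needs no divergence structure. Applications are given to Hessian quotient equations, the $J$-equation and the deformed Hermitian Yang–Mills equation.

## 1. Introduction

Let $(M,\omega_0)$ be a compact connected Kähler manifold of dimension $n\ge2$, and let $D=D_1+\dots+D_N$ be a simple normal crossing divisor. Fix defining sections $s_j$, smooth Hermitian metrics on the corresponding line bundles, and numbers $\beta_j\in(0,1)$. With $dd^c=i\partial\bar\partial$, put
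$$
\omega=\omega_0+\sum_j dd^c|s_j|^{2\beta_j},\qquad \chi=\chi_0+\sum_j c_j\,dd^c|s_j|^{2\beta_j},\tag{1.1}
$$
where $\chi_0$ is a smooth closed real $(1,1)$-form and $c_j\in\mathbb R$. We assume that $\omega$ is a *cone metric*: in charts where $D=\{z_1\cdots z_d=0\}$, it is uniformly equivalent to
$$
\sum_{j\le d}\beta_j^2|z_j|^{2\beta_j-2}\,i\,dz_j\wedge d\bar z_j+\sum_{j>d}i\,dz_j\wedge d\bar z_j .
$$
This holds once the Hermitian metrics are multiplied by a small constant. The curvature of $\omega$ is in general unbounded near $D$.

For a real $(1,1)$-form $W$, let $\lambda[W]$ be its eigenvalues with respect to $\omega$, in decreasing order. We write $\mu=\lambda[\chi]$, $\mathbf 1=(1,\dots,1)$ and $e_1=(1,0,\dots,0)$. Our subject is the equation
$$
f(\lambda[\chi+dd^cu])=\psi,\qquad \lambda[\chi+dd^cu]\in\Gamma\quad\text{on }M\setminus D,\tag{1.2}
$$
where $\psi\in C^\infty(M)$ is positive. The following condition is in force throughout.

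* **(F)** $\Gamma$ is an open convex symmetric cone that contains the positive orthant $\Gamma_n$ and lies in $\{\sum\lambda_i>0\}$. The function $f\in C^\infty(\Gamma)\cap C(\bar\Gamma)$ is symmetric, concave and homogeneous of degree one, vanishes on $\partial\Gamma$, and satisfies $f_i=\partial f/\partial\lambda_i>0$.

We use the Hölder class of Donaldson [14], in its normal crossing form [16, 18]. A $(1,1)$-form is of class $C^{\alpha,\beta}$ if its coefficients in the coframe $|z_j|^{\beta_j-1}dz_j$ ($j\le d$), $dz_j$ ($j>d$) are $\alpha$-Hölder for the distance of $\omega$, and the $(j,\bar l)$ coefficient vanishes on $\{z_j=0\}$ whenever $j\le d$ and $l\ne j$. A *conical solution* of (1.2) is a solution $u\in C(M)\cap C^\infty(M\setminus D)$ with $dd^cu\in C^{\alpha,\beta}$ for some $\alpha>0$.

**Theorem 1.1.** *Suppose that $f(\mathbf 1+te_1)\to\infty$ as $t\to\infty$, and that $\mu-\theta\mathbf 1\in\Gamma$ on $M\setminus D$ for some $\theta>0$. Then there is exactly one constant $c>0$ for which (1.2), with right side $c\psi$, has a conical solution. The solution is unique up to an additive constant.*

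*In particular, for every $1\le k\le n$ and $h\in C^\infty(M)$, the complex Hessian equation*
$$
(\omega+dd^cu)^k\wedge\omega^{n-k}=c\,e^h\omega^n\tag{1.3}
$$
*has a conical solution for a unique $c>0$.*

The theorem also covers $f=\prod_i(\sum_{j\ne i}\lambda_j)^{1/n}$, the Monge–Ampère operator for $(n-1)$-plurisubharmonic functions [27]. The regularity assertion comes from a local Evans–Krylov theorem.

**Theorem 1.2.** *Let $U\subset M$ be open, and let $W$ be a smooth closed real $(1,1)$-form on $U\setminus D$ with $\lambda[W]\in\Gamma$, $f(\lambda[W])=\psi$ and $|W|_\omega\le C_0$. Then $W$ is of class $C^{\alpha,\beta}$ on each $U'\Subset U$. The exponent and the norm depend only on $C_0$, $U'$, $U$, $\omega$, $f$ and $\psi$.*

When $f(\mathbf 1+te_1)$ stays bounded, there are obstructions to solvability even without a divisor. We then use the subsolution condition of Székelyhidi [24], in the following form.

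* **(S)** There are $\theta,T>0$ such that $\mu-\theta\mathbf 1\in\Gamma$ and $f(\mu-\theta\mathbf 1+Te_1)\ge\psi$ on $M\setminus D$.

Let $\sigma_k$ be the $k$-th elementary symmetric polynomial, normalized by $\sigma_k(\mathbf 1)=1$, and let $\Gamma_k=\{\sigma_1,\dots,\sigma_k>0\}$.

**Theorem 1.3.** (a) *Let $1\le l<k\le n$ and $f=(\sigma_k/\sigma_l)^{1/(k-l)}$ on $\Gamma_k$. Let $\psi$ be the constant with $\psi^{k-l}=\int\chi_0^k\wedge\omega_0^{n-k}\big/\int\chi_0^l\wedge\omega_0^{n-l}$. Under Condition* (S), *equation (1.2) has a conical solution.*

(b) *Suppose that a smooth Kähler metric $\chi_0$ solves the $J$-equation $\operatorname{tr}_{\chi_0}\omega_0=c$. Let $\omega=\omega_0+\delta\sum_jdd^c|s_j|^{2\beta_j}$ with $\delta>0$ small. Then $\operatorname{tr}_W\omega=c$ for a Kähler cone metric $W\in[\chi_0]$ of class $C^{\alpha,\beta}$.*

(c) *Suppose that $\int(\chi_0+i\omega_0)^n$ has argument $\vartheta\in(0,\pi)$, and that*
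$$
\sup_{M\setminus D}\sum_{i\ge2}\operatorname{arccot}\mu_i<\vartheta,\qquad \sup_{M\setminus D}\sum_{i\ge1}\operatorname{arccot}\mu_i<\pi .
$$
*Then the deformed Hermitian Yang–Mills equation $\sum_i\operatorname{arccot}\lambda_i[\chi+dd^cu]=\vartheta$ has a conical solution.*

By [8, 12, 22], the existence of the smooth solution in (b) is a numerical condition on the two Kähler classes. That same condition therefore yields conical solutions for every divisor and all angles.

When $D$ is empty, equation (1.3) was solved by Dinew and Kołodziej [13], using the second-order estimate of Hou, Ma and Wu [19]. Székelyhidi [24] extended the theory to general concave operators; see [23] for the $J$-equation and [11] for the equation in (c).

In the presence of cone singularities, the two ends of the family (1.3) are well understood. For $k=1$ there are the Schauder estimates of Donaldson [14] and Guo and Song [18]. For $k=n$, existence and regularity were established by Brendle [4], Campana, Guenancia and Păun [7], Jeffres, Mazzeo and Rubinstein [20], and, for all angles and normal crossings, Guenancia and Păun [16]. Other proofs of the conical $C^{2,\alpha}$ estimate for the Monge–Ampère equation appear in [9, 10, 25]. To our knowledge the range $1<k<n$ has remained open, even for a smooth divisor, outside the orbifold case. Our results concern the standard background metrics (1.1) and smooth $\psi$, and we do not seek the best exponent $\alpha$.

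To see what the divisor changes, recall the smooth argument. One bounds $dd^cu$ by $1+\sup|\partial u|^2$, obtains a gradient bound by blow-up and a Liouville theorem, and finishes with the Evans–Krylov theorem. In the first step the curvature is now unbounded. We deal with it by the weight of Guenancia and Păun [16], which we combine with the test function of [19, 24].

The other two steps present more serious difficulties. The Liouville theorem of [13] uses translations in all directions, whereas our blow-up limits are products of cones. We keep its dimension reduction and its use of averages of the square of the solution, but replace translations in the cone factors by a comparison of two points along geodesics.

The conical Evans–Krylov arguments cited above use the fact that the linearized Monge–Ampère operator is the Laplacian of a Kähler metric. For general $f$ we have only a nondivergence operator with measurable coefficients. We first move away from the divisor and then apply the classical Krylov–Safonov inequality. For square-root diffusions on an orthant this two-step scheme is due to Athreya, Barlow, Bass and Perkins [1], and its scale-invariant form on "regular" boxes to Zhang and Du [29]. There remains the holonomy of the cone, which makes second derivatives multivalued. As in [16] we pass to a covering. Ours has infinitely many sheets, and we compare them by using the compactness of the closure of the holonomy group.

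Section 2 derives Theorem 1.1 from a uniform estimate for smoothed equations (Theorem 2.1). Section 3 collects estimates for the smoothed metrics and proves the Liouville theorem. Sections 4, 5 and 6 prove Theorems 2.1, 1.2 and 1.3, respectively.

A few standard facts will be used without comment (see [6, 24]). The set $\mathcal C$ of Hermitian matrices with eigenvalues in $\Gamma$ is an open convex cone, and $F(A)=f(\lambda(A))$ is smooth, concave and elliptic on it. If $\lambda_1\ge\dots\ge\lambda_n$, then $f_1\le\dots\le f_n$ and $|\lambda_i|\le n\lambda_1$. Concavity and homogeneity give
$$
\sum_if_i(\lambda)\lambda_i'\ge f(\lambda')\qquad(\lambda,\lambda'\in\Gamma),\tag{1.4}
$$
with equality for $\lambda'=\lambda$. The components of $D$ are relabelled in each chart. Constants never depend on the smoothing parameter introduced below.

## 2. Proof of Theorem 1.1

We use the smoothing of [7]. For $\varepsilon\ge0$ set
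$$
q_{\beta,\varepsilon}(t)=\beta\int_0^t\frac{(r+\varepsilon)^\beta-\varepsilon^\beta}{r}\,dr,
$$
so that $q_{\beta,0}(t)=t^\beta$. Let $\omega_\varepsilon$ and $\chi_\varepsilon$ be given by (1.1) with $q_{\beta_j,\varepsilon}(|s_j|^2)$ in place of $|s_j|^{2\beta_j}$.

Lemma 3.1 shows that $\omega_\varepsilon$ is a smooth Kähler metric for small $\varepsilon>0$, with $C^{-1}\omega_0\le\omega_\varepsilon\le C\omega$. Write $\lambda^\varepsilon[\cdot]$ for eigenvalues with respect to it. The same lemma shows that $\mu^\varepsilon=\lambda^\varepsilon[\chi_\varepsilon]$ converges uniformly to the bounded function $\mu$. Thus Condition (S) passes to $\mu^\varepsilon$ after $\theta$ is halved.

**Theorem 2.1.** *Assume Condition* (S). *Let $\varepsilon_m\downarrow0$ and $t_m\in[t_0,1]$ with $t_0>0$. Let $u_m\in C^\infty(M)$ satisfy*
$$
f(\lambda^{\varepsilon_m}[\chi_{\varepsilon_m}+dd^cu_m])=t_m\psi,\qquad \sup u_m=0,
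$$
*with eigenvalues in $\Gamma$. Then $u_m$, $|\partial u_m|_{\omega_{\varepsilon_m}}$ and $|dd^cu_m|_{\omega_{\varepsilon_m}}$ are bounded uniformly in $m$.*

**Corollary 2.2.** *In this situation, a subsequence of $u_m$ converges to a conical solution of (1.2) with right side $(\lim t_m)\psi$.*

*Proof.* The functions $u_m$ are equicontinuous, because $\omega_\varepsilon\le C\omega$. The eigenvalues stay in a compact subset of $\Gamma$, since $f$ vanishes on $\partial\Gamma$. The interior Evans–Krylov estimate for complex equations [26] and Schauder theory give smooth subconvergence on $M\setminus D$. Theorem 1.2 applies to the limit form $\chi+dd^cu$. Finally $\chi$ itself is of class $C^{\alpha,\beta}$ for small $\alpha$, by (3.2) below. ∎

*Proof of Theorem 1.1.* Fix a small $\varepsilon>0$ and consider, for $0\le t\le1$,
$$
f(\lambda^\varepsilon[\chi_\varepsilon+dd^cu])=c\,\psi^tf(\mu^\varepsilon)^{1-t},
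$$
with unknowns $u$ and $c>0$. For $t=0$ it is solved by $u=0$, $c=1$. Evaluating at the maximum and the minimum of $u$ gives $C^{-1}\le c\le C$.

The linearization in $u$ has index zero. By the maximum principle its kernel consists of the constants and its range contains no positive function. Hence the set of solvable $t$ is open.

By superadditivity,
$$
f(\mu-\tfrac\theta2\mathbf 1+Te_1)\ge f(\tfrac\theta2\mathbf 1+Te_1)\to\infty\quad\text{as }T\to\infty,
$$
and the same holds in the other coordinate directions and for $\mu^\varepsilon$. So $0$ is a subsolution in the sense of [24] for every bounded right side. By [24, Theorem 2], a subsolution on a smooth compact manifold gives an a priori $C^{2,\alpha}$ bound. The set of solvable $t$ is therefore closed, and we obtain a solution at $t=1$. Condition (S) holds for $C\psi$, so Corollary 2.2 gives a conical solution.

Now let $(u,c)$ and $(u',c')$ be two solutions with $c'\ge c$, and put $v=u'-u$. Then $Lv=(c'-c)\psi\ge0$ on $M\setminus D$, for an operator $L=a^{i\bar j}\partial_i\partial_{\bar j}$ that is uniformly elliptic with respect to $\omega$. The function $\max v-v$ is a nonnegative supersolution with a zero. If that zero lies on $D$, Lemma 5.1 supplies another one off $D$. The strong maximum principle on the connected set $M\setminus D$ shows that $v$ is constant, and so $c=c'$. ∎

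## 3. Auxiliary results

### 3.1. Some estimates for the smoothed metrics

Put $S_j=|s_j|^2$ and $\tau_j=S_j+\varepsilon$. In a chart write $S_j=|z_j|^2e^{-\phi_j}$ and $\zeta_j=dz_j-z_j\partial\phi_j$. The forms $\Pi_j=e^{-\phi_j}\,i\,\zeta_j\wedge\bar\zeta_j\ge0$ and $\Theta_j=dd^c\phi_j$ extend to smooth global forms. For a function $h$ of one variable,
$$
dd^ch(S_j)=(th')'(S_j)\,\Pi_j-S_jh'(S_j)\,\Theta_j,\qquad i\,\partial S_j\wedge\bar\partial S_j=S_j\Pi_j.\tag{3.1}
$$
In particular,
$$
dd^cq_{\beta_j,\varepsilon}(S_j)=\beta_j^2\tau_j^{\beta_j-1}\Pi_j-b_j\Theta_j,\qquad b_j=\beta_j(\tau_j^{\beta_j}-\varepsilon^{\beta_j}).\tag{3.2}
$$
We write $a_j=\beta_j^2\tau_j^{\beta_j-1}e^{-\phi_j}$ and work in finitely many small charts.

**Lemma 3.1.** *For small $\varepsilon$, the metric $\omega_\varepsilon$ is uniformly equivalent in each chart to*
$$
\sum_{j\le d}\beta_j^2(|z_j|^2+\varepsilon)^{\beta_j-1}\,i\,dz_j\wedge d\bar z_j+\sum_{j>d}i\,dz_j\wedge d\bar z_j.\tag{3.3}
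$$
*Every point is the centre of a chart in which the ratio of these two metrics tends to $1$ as $(z,\varepsilon)\to0$. Moreover, $\mu$ is bounded and $\mu^\varepsilon\to\mu$ uniformly on $M\setminus D$.*

*Proof.* Use the coframe $\sqrt{a_j}\,\zeta_j$ ($j\le d$), $dz_j$ ($j>d$). The functions $a_j^{-1/2}$ and $b_j$ are continuous in $(z,\varepsilon)$, including at $z_j=\varepsilon=0$. By (3.2), so are the matrices of $\omega_\varepsilon$ and $\chi_\varepsilon$ in this coframe. The first matrix is uniformly positive at $\varepsilon=0$, hence for small $\varepsilon$. Since $\sqrt{a_j}(\zeta_j-dz_j)=O(|z_j|^{\beta_j})$, the first and last assertions follow.

For the second, arrange that $\phi_j(0)=0$. At $(z,\varepsilon)=0$ the matrix of the metric is block diagonal, and its first block is the identity. A linear change of $z_{d+1},\dots,z_n$ makes the second block the identity too. ∎

Let $\rho=\min_j\min\{\beta_j,1-\beta_j\}$, and define
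$$
\Psi=\sum_j\tau_j^\rho,\qquad \omega_*=\omega_0+\sum_j\tau_j^{\rho-1}\Pi_j.
$$
Then $\Psi$ is bounded and $\omega_\varepsilon\le C\omega_*$. We denote the norm of $\omega_\varepsilon$ by $|\cdot|$, its connection by $\nabla$ and its curvature by $R$. The norm of $\omega_*$ is $|\cdot|_*$. The curvature bound below is that of [16]. We include a proof because the same computation controls $\nabla\chi_\varepsilon$.

**Lemma 3.2.** *For each $B>0$ there is $C_B$ such that*
$$
dd^c\Psi-B\,i\,\partial\Psi\wedge\bar\partial\Psi\ge\tfrac12\rho^2\omega_*-C_B\omega_\varepsilon.\tag{3.4}
$$
*For $(1,0)$-vectors $\xi,\eta,\eta'$ with $|\eta|=|\eta'|=1$,*
$$
R(\xi,\bar\xi,\eta,\bar\eta)\ge-C|\xi|_*^2,\qquad |(\nabla_\xi\chi_\varepsilon)(\eta,\bar\eta')|\le C|\xi|_*.\tag{3.5}
$$

*Proof.* By (3.1),
$$
dd^c\Psi\ge\rho^2\sum_j\tau_j^{\rho-1}\Pi_j-C\omega_0,\qquad i\,\partial\Psi\wedge\bar\partial\Psi\le N\rho^2\sum_j\tau_j^{2\rho-1}\Pi_j.
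$$
Where $NB\tau_j^\rho\le\frac12$, the $j$-th term of the second sum is absorbed by the first sum. Elsewhere it is at most $C_B\omega_0$. This proves (3.4).

Fix a point $p$. Multiplying $z_j$ by the exponential of a holomorphic quadratic polynomial, we arrange that $\phi_j$ and its holomorphic derivatives of orders one and two vanish at $p$, for $j\le d$. Since the chart is small, this change of coordinates and its inverse have uniformly bounded derivatives at $p$. All expressions below are evaluated at $p$.

Extend $\eta$ to a holomorphic field $X$ by
$$
X_j=\eta_j\Big(1+(1-\beta_j)\frac{\bar z_j(p)}{\tau_j(p)}\big(z_j-z_j(p)\big)\Big)\quad(j\le d),\qquad X_j=\eta_j\quad(j>d).
$$
Then $\partial_\xi(a_jX_j)=0$ for $j\le d$. Since $|\eta_j|\le C\tau_j^{(1-\beta_j)/2}$, we also have $|\partial_\xi X_j|\le C\tau_j^{-\beta_j/2}|\xi_j|\le C|\xi|_*$. In view of the identity
$$
R(\xi,\bar\xi,\eta,\bar\eta)=|\nabla_\xi X|^2-\partial_\xi\partial_{\bar\xi}|X|^2,
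$$
it suffices to bound $\partial_\xi\partial_{\bar\xi}|X|^2$ from above.

By (3.1), $|\partial b_j|+|dd^cb_j|\le C$. Hence the smooth terms of $\omega_\varepsilon$ and the terms $b_j\Theta_j$ contribute $O(|\xi|_*^2)$. The remaining terms are $a_j|X_j-v_j|^2$, where $v_j=z_j\,\partial\phi_j(X)$. We have
$$
v_j=\partial_\xi v_j=0,\qquad |\partial_{\bar\xi}v_j|\le C\tau_j^{1/2}|\xi|,\qquad |\partial_\xi\partial_{\bar\xi}v_j|\le C|\xi|\big(|\xi_j|+\tau_j^{1/2}|\xi|_*\big),
$$
$$
|a_jX_j|\le C\tau_j^{(\beta_j-1)/2},\qquad |\partial_{\bar\xi}(a_jX_j)|\le C\tau_j^{-1/2}|\xi|.
$$
Therefore $\partial_\xi\partial_{\bar\xi}(a_jX_j\bar v_j)$ and $\partial_\xi\partial_{\bar\xi}(a_j|v_j|^2)$ are $O(|\xi|_*^2)$. Finally,
$$
\partial_\xi\partial_{\bar\xi}(a_j|X_j|^2)=a_j|\eta_j|^2\,\partial_\xi\partial_{\bar\xi}\log a_j\le C|\xi|^2,
$$
because $\beta_j<1$ and $dd^c\log\tau_j\ge-C\omega_0$. This gives the curvature bound.

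Extend $\eta'$ with constant coefficients. The first-derivative bounds above show that $\partial_\xi[\omega_\varepsilon(X,\bar\eta')]$ and $\partial_\xi[\chi_\varepsilon(X,\bar\eta')]$ are $O(|\xi|_*)$. The first of these says that $|\nabla_\xi X|\le C|\xi|_*$. The second then gives the bound on $\nabla\chi_\varepsilon$. ∎

**Lemma 3.3.** *Let $\Delta=\operatorname{tr}_{\omega_\varepsilon}dd^c$. For $\varphi\in C^\infty(M)$ and $0<t\le1$,*
$$
\|\partial\varphi\|_\infty\le C\big(t^{-1/2}\|\varphi\|_\infty+t^{1/2}\|\Delta\varphi\|_\infty\big).
$$

*Proof.* Let $w=e^{t\Delta}\varphi$, $P=|\partial w|^2$ and $Q=|\nabla\nabla w|^2+|\nabla\bar\nabla w|^2$. Bochner's formula and (3.5) give $(\Delta-\partial_t)P\ge Q-CP\operatorname{tr}_{\omega_\varepsilon}\omega_*$. Also $|\partial P|^2\le2PQ$. For a fixed large $B$, (3.4) yields
$$
(\Delta-\partial_t)(e^{B\Psi}P)\ge e^{B\Psi}P\big(B\Delta\Psi-B^2|\partial\Psi|^2-C\operatorname{tr}_{\omega_\varepsilon}\omega_*\big)\ge-CP.
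$$
Since $(\Delta-\partial_t)w^2=2P$, the function $te^{B\Psi}P+C'w^2$ is a subsolution for $t\le1$ when $C'$ is large. Hence $\|\partial e^{t\Delta}\varphi\|_\infty\le Ct^{-1/2}\|\varphi\|_\infty$. Apply this to each term of $\varphi=e^{t\Delta}\varphi-\int_0^te^{s\Delta}\Delta\varphi\,ds$. ∎

### 3.2. A Liouville theorem

A *model* $Y$ is $\mathbb C^n$ with a metric $\omega_Y$ of the form (3.3), where each of the $d$ cone factors may have its own parameter $\varepsilon_j\ge0$. Put $Y^\circ=\{z_1\cdots z_d\ne0\}$. Forms are identified with their matrices in the normalized coordinate frame.

A bounded continuous function $v$ on $Y$ is a *$\Gamma$-solution* if $|\partial v|$ and $|dd^cv|$ belong to $L^\infty(Y^\circ)$ and:

1. $dd^cv\in\bar{\mathcal C}$ almost everywhere;
2. if a smooth $\varphi$ touches $v$ from below at a point of $Y^\circ$, then $dd^c\varphi\notin\mathcal C$ at that point.

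Such a function lies in $W^{2,p}_{\rm loc}(Y^\circ)$ for all $p<\infty$. It is therefore twice differentiable almost everywhere, and $dd^cv\in\partial\mathcal C$ almost everywhere.

Pointed models $(Y_m,p_m)$ with the same angles have convergent subsequences, in the following sense. We may assume that, for each $j\le d$, the sequence $|p_{m,j}|^2+\varepsilon_{m,j}$ is bounded or tends to infinity. In the first case keep the coordinate $z_j$. In the second case, and for $j>d$, use an affine coordinate centred at $p_{m,j}$ in which the metric has coefficient $1$ at that point.

Along a subsequence the base points then converge, and the metrics converge locally uniformly on $Y^\circ$ to that of a model $Y$. The factors of the second kind have become flat. On compact sets the metrics are bounded below by a Euclidean metric and above by a fixed cone metric. Thus uniformly bounded, uniformly Lipschitz functions subconverge locally uniformly. Under a uniform bound on $dd^cv$, property 1 passes to the limit by convexity of $\bar{\mathcal C}$, and property 2 by the usual stability of viscosity supersolutions.

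**Proposition 3.4.** *Every $\Gamma$-solution on a model is constant.*

*Proof.* We argue by induction on $n+d$, allowing $n=1$. If $\Gamma=\Gamma_n$, then $v$ extends to a bounded plurisubharmonic function on $\mathbb C^n$ and is constant. This covers $n=1$. Assume now that $\Gamma\ne\Gamma_n$ and that $v$ is nonconstant, with $0\le v\le1$.

*Step 1: moving two points together.* Given $x,y\in Y^\circ$, we claim that there are a complex affine map $\mathcal T$ and a smooth function $\mathcal E$ near $x$ with the following properties. The map sends $x$ to $y$, its differential at $x$ is an isometry, and
$$
\mathcal E(z)\ge\operatorname{dist}(z,\mathcal Tz)^2\ \text{ with equality at }x,\qquad dd^c\mathcal E(x)\le0.\tag{3.6}
$$

It suffices to treat one factor $(\mathbb C,\varrho|dz|^2)$, where $\log\varrho$ is superharmonic. If $x=y$, take the identity and $\mathcal E=0$. Otherwise let $\gamma:[0,1]\to\mathbb C$ be a minimizing geodesic from $x$ to $y$. It avoids the vertex when $\varepsilon_j=0$, since the cone angle is less than $2\pi$.

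Put $\mathcal T(x+\zeta\gamma'(0))=y+\zeta\gamma'(1)$. Let $\mathcal E$ be the energy $\int_0^1e^{h_t(\zeta)}dt$ of the curve $\gamma+\zeta\gamma'$, where
$$
h_t(\zeta)=\log\varrho(\gamma+\zeta\gamma')+\log|\gamma'+\zeta\gamma''|^2.
$$
The geodesic equation says that $\partial_\zeta h_t(0)=0$, and $h_t$ is superharmonic near $0$. This proves (3.6).

*Step 2: confinement.* Write $z=(z'',z')\in\mathbb C^d\times\mathbb C^{n-d}$. Choose $\sigma>0$ so small that
$$
\Phi(x,y)=v(y)-v(x)-\sigma\operatorname{dist}(x,y)^2
$$
has positive supremum $4s$. On $\mathcal Z=\{\Phi\ge s\}$ the distance from $x$ to $y$ is bounded. So are $x''$ and $y''$. Otherwise a pointed limit would be a nonconstant $\Gamma$-solution on a model with fewer cone factors.

*Step 3: a perturbed maximum.* Define
$$
q(z)=\sum_{j\le d}q_{\beta_j,\varepsilon_j}(|z_j|^2),\qquad V(z')=\int_{\mathbb C^n}v(\zeta)^2e^{-|\zeta''|^2-|\zeta'-z'|^2}\,d\zeta .
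$$
The function $V$ is smooth, and it is bounded together with its derivatives. For small $\delta>0$, maximize over $\mathcal Z$ the function
$$
\Phi(x,y)+\delta q(x)+\delta^2V(x')-\delta^3|x'|^2+\delta\sum_{j\le d}\log|x_jy_j|.
$$
By Step 2 the maximum is attained at a pair $x,y\in Y^\circ$. For small $\delta$ it exceeds $3s$, so $\Phi(x,y)\ge2s$ and the pair is interior to $\mathcal Z$.

Replace $(x,y)$ by $(z,\mathcal Tz)$ and the squared distance by $\mathcal E(z)$. The resulting function of $z$ is of class $W^{2,p}$ for all $p<\infty$ and has a local maximum at $x$. By Bony's maximum principle [3], there are points tending to $x$, outside any given null set, at which its Hessian is at most $o(1)$. The logarithmic terms are pluriharmonic and $dd^cv$ is bounded. Passing to the limit and using (3.6), we obtain $B_1\in\partial\mathcal C$ and $B_2\in\bar{\mathcal C}$ with
$$
B_2-B_1+\delta\,dd^cq+\delta^2dd^cV(x')-\delta^3dd^c|z'|^2\le0.
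$$

Choose a Hermitian matrix $a\ne0$ with $\langle a,B_1\rangle=0$ and $\langle a,\cdot\rangle\ge0$ on $\bar{\mathcal C}$. Then $a\ge0$, and we normalize $\operatorname{tr}a=1$. If $a''$ denotes its block in the cone directions, pairing with $a$ gives
$$
\delta\operatorname{tr}a''+\delta^2\langle a,dd^cV(x')\rangle\le\delta^3.
$$
Consequently
$$
\operatorname{tr}a''\le C\delta,\qquad \langle a,dd^cV(x')\rangle\le\delta.\tag{3.7}
$$
If $d=n$ this is already a contradiction.

*Step 4: reduction of the dimension.* Let $\delta\to0$ along a sequence for which $a\to a_\infty$ and the translates $v(z'',z'+x')$ converge to a $\Gamma$-solution $v_\infty$. It is nonconstant because $\Phi(x,y)\ge2s$. By (3.7), $a_\infty$ involves only the flat directions. Integration by parts in those directions gives
$$
0\ge\int\Big(v_\infty\langle a_\infty,dd^cv_\infty\rangle+\langle a_\infty,i\,\partial v_\infty\wedge\bar\partial v_\infty\rangle\Big)e^{-|\zeta|^2}d\zeta .
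$$
Both terms are nonnegative. Hence, after a unitary change of the flat coordinates, $v_\infty$ is independent of $z_n$.

Since $\Gamma\ne\Gamma_n$, the cone $\Gamma'=\{\lambda':(\lambda',0)\in\Gamma\}$ contains the positive orthant of $\mathbb R^{n-1}$. By convexity its closure is $\{\lambda':(\lambda',0)\in\bar\Gamma\}$. Thus $v_\infty$ is a nonconstant $\Gamma'$-solution on a model of dimension $n-1$, contrary to the induction hypothesis. ∎

## 4. Proof of Theorem 2.1

In the first two subsections we drop the index $m$. We write $\omega,\chi,\mu,\psi$ for $\omega_\varepsilon,\chi_\varepsilon,\mu^\varepsilon,t_m\psi$, and put $W=\chi+dd^cu$. Condition (S) holds for these data with fixed $\theta$ and $T$.

### 4.1. The bound for $u$

We follow the local argument of Błocki [2] and [24]. The Aleksandrov estimate used there is replaced by comparison with a complex Monge–Ampère equation, as in [17].

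Since $\sum\lambda_i>0$, we have $\Delta u\ge-C$. The change of variables $z_j\mapsto(|z_j|^2+\varepsilon)^{(\beta_j-1)/2}z_j$ makes (3.3) uniformly equivalent to the Euclidean metric, and it converges to a homeomorphism as $\varepsilon\to0$. The weak Harnack inequality in divergence form [15, Theorem 8.18], applied along a chain of balls from a maximum point of $u$, therefore gives $\int|u|\,\omega^n\le C$.

At a point where $W\ge\chi-\theta\omega$ we have $\lambda_i\ge\mu_i-\theta$ for all $i$. Condition (S) then forces $\lambda_1\le\mu_1-\theta+T$. Thus there is $C_1$ such that
$$
W\ge\chi-\theta\omega\quad\Longrightarrow\quad W-\chi+\theta\omega\le C_1\omega.\tag{4.1}
$$

Let $\min u=-\ell$, and assume $\ell\ge1$. Take a coordinate ball $\mathbb B=\{|z|<1\}$ of fixed size centred at a minimum point. Fix $\gamma\in(0,1)$ with $\gamma\,dd^c|z|^2\le\theta\omega$, and put $g=(1-u)/(1+\ell-\gamma)$. Then $0<g\le2$ and $\int_{\mathbb B}g\le C/\ell$, while $g\ge1$ on $\{u\le-\ell+\gamma\}$.

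By [5] there is a smooth plurisubharmonic $w$, vanishing on $\partial\mathbb B$, with
$$
(dd^cw)^n=(C_1+1)^ng\,\omega^n.
$$
Kołodziej's estimate [21] states that $\|w\|_\infty\le C_p\|\det w_{i\bar j}\|_{L^p}^{1/n}$ for every $p>1$. By (3.3), the density of $\omega^n$ is uniformly bounded in $L^{p_0}$ for some $p_0>1$. Hölder's inequality now gives $\|w\|_\infty\le C\ell^{-\kappa}$ with a fixed $\kappa>0$.

Suppose that $\|w\|_\infty<\gamma$. Then $u+\gamma|z|^2-w$ has an interior minimum, at which $u<-\ell+\gamma$ and $W-\chi+\theta\omega\ge dd^cw\ge0$. By (4.1), $dd^cw\le C_1\omega$ at this point. This contradicts the equation for $w$, since $g\ge1$ there. Hence $\ell\le C$.

### 4.2. The bound for $dd^cu$ in terms of the gradient

Add a constant so that $0\le u\le C_0$. Put $P=|\partial u|^2$ and $K=1+\sup P$. We prove that
$$
\sup|dd^cu|\le CK.\tag{4.2}
$$
Consider a maximum point of
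$$
G=\log\lambda_1+\frac{P}{12K}+\frac12(A-u)^2+B\Psi,
$$
where $B$ and $A\ge2C_0$ will be fixed below. The last three terms are bounded, so it suffices to prove $\lambda_1\le CK$ at this point. We may assume $\lambda_1\ge1$.

Choose normal coordinates for $\omega=i\,g_{i\bar j}dz_i\wedge d\bar z_j$ in which $W$ is diagonal at the point. Replace $\lambda_1$ by the smooth function $\Lambda=W_{1\bar1}/g_{1\bar1}$, which touches it from below. Write
$$
L=\sum_if_i\partial_i\partial_{\bar i},\qquad \mathcal F=\sum_if_i,\qquad \mathcal F_*=\sum_if_i|\partial_i|_*^2.
$$
By (1.4), $f(\mathbf 1)\le\mathcal F\le C\mathcal F_*$.

Differentiate the equation twice. Using $dW=0$ and the formula for the second derivative of $F$ (see [24, Section 4]), and discarding nonnegative terms, we get
$$
L\Lambda\ge\psi_{1\bar1}+\sum_if_i(\lambda_1-\lambda_i)R_{i\bar i1\bar1}+\sum_{\lambda_i<\lambda_1}\frac{f_i-f_1}{\lambda_1-\lambda_i}|\partial_i\Lambda|^2.
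$$
If $\lambda_i=\lambda_1$ then $f_i=f_1$. If $\lambda_i<\lambda_1$, checking the two signs of $\lambda_i$ shows that
$$
f_i-\lambda_1\frac{f_i-f_1}{\lambda_1-\lambda_i}=\frac{\lambda_1f_1-\lambda_if_i}{\lambda_1-\lambda_i}\le\kappa_i:=\min\Big\{f_i,\ f_1+\frac{f_i|\lambda_i|}{\lambda_1}\Big\}.
$$
Together with (3.5), this gives
$$
L\log\Lambda\ge-C\mathcal F_*-\sum_i\kappa_i|\partial_i\log\Lambda|^2.\tag{4.3}
$$

Put $Q_i=\sum_l(|u_{li}|^2+|u_{l\bar i}|^2)$. Then $Q_i\ge\frac12\lambda_i^2-C$ and $|\partial_iP|^2\le2KQ_i$. Differentiating the equation once and using $d\chi=0$ gives $Lu_l=\psi_l-\sum_if_i\nabla_i\chi_{l\bar i}$. The two bounds in (3.5) therefore imply
$$
LP\ge\sum_if_iQ_i-CK\mathcal F_*.\tag{4.4}
$$

The $f_i$ increase with $i$ and the $\mu_i$ decrease, so $\sum f_i\chi_{i\bar i}\ge\sum f_i\mu_i$. By (1.4) and (S),
$$
-Lu=\sum_if_i\chi_{i\bar i}-\psi\ge\theta\mathcal F-Tf_1.
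$$
Hence
$$
L\tfrac12(A-u)^2\ge\tfrac12A\theta\mathcal F-ATf_1+\sum_if_i|u_i|^2.\tag{4.5}
$$

The relation $\partial_iG=0$ gives
$$
|\partial_i\log\Lambda|^2\le\frac{Q_i}{24K}+3B^2|\Psi_i|^2+3A^2|u_i|^2.
$$
We use $\kappa_i\le f_i$ on the first two terms. On the third we use the other bound for $\kappa_i$, together with $3A^2|\lambda_i|/\lambda_1\le1+3A^4\lambda_i^2/\lambda_1^2$. With $\mathcal Q=\sum_if_i\lambda_i^2$, the result is
$$
\sum_i\kappa_i|\partial_i\log\Lambda|^2\le\sum_if_i\Big(\frac{Q_i}{24K}+3B^2|\Psi_i|^2+|u_i|^2\Big)+3A^2Kf_1+\frac{3A^4K}{\lambda_1^2}\mathcal Q.
$$
Insert this and (4.3)–(4.5) into $LG\le0$, and note that $f_1\le\mathcal Q/\lambda_1^2$. We obtain
$$
0\ge\Big(\frac1{48K}-\frac{C_AK}{\lambda_1^2}\Big)\mathcal Q+B\Big(L\Psi-3B\sum_if_i|\Psi_i|^2\Big)-C_2\mathcal F_*+\tfrac12A\theta\mathcal F,
$$
where $C_2$ is independent of $A$ and $B$. Take $B=2C_2/\rho^2$. By (3.4), the last three terms have a nonnegative sum once $A$ is large. Thus $\lambda_1^2\le48C_AK^2$, which proves (4.2).

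### 4.3. The bound for the gradient

Suppose that $K_m\to\infty$ along a subsequence. Let $|\partial u_m|$ attain its maximum at $p_m$, with $p_m\to p$. A constant multiple of a model metric is again a model metric after a linear change of coordinates. By Lemma 3.1 and the compactness in Section 3.2, the pointed metrics $(K_m\omega_{\varepsilon_m},p_m)$ subconverge to a model $Y$.

Let $v_m$ be $u_m$ in the new coordinates. By Sections 4.1 and 4.2, the functions $v_m$, $\partial v_m$ and $dd^cv_m$ are bounded for the rescaled metrics. A subsequence converges locally uniformly to a function $v$.

The form $\chi_{\varepsilon_m}$ has rescaled norm $O(1/K_m)$, so $v$ has property 1 of a $\Gamma$-solution. Suppose that $\varphi$ touches $v$ from below at a point of $Y^\circ$, with $dd^c\varphi\in\mathcal C$. We may take the contact to be strict. Then $dd^cv_m\ge dd^c\varphi$ at nearby points, and the rescaled equation gives $t_m\psi/K_m\ge c>0$, which is impossible. Thus $v$ is a $\Gamma$-solution, and it is constant by Proposition 3.4.

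Fix $\eta\in C_c^\infty(\mathbb C^n)$ equal to $1$ near the limit of the base points, and regard $\varphi_m=\eta\,(v_m-v)$ as a function on $M$. The rescaled metrics dominate a Euclidean metric on the support of $\eta$. In the original scale we therefore have
$$
\|\varphi_m\|_\infty\to0,\qquad \|\Delta\varphi_m\|_\infty\le CK_m,\qquad |\partial\varphi_m|^2(p_m)=K_m-1.
$$
Apply Lemma 3.3 with $t=s/K_m$ and let $m\to\infty$. This gives $1\le C\sqrt s$ for every $s>0$, a contradiction. Hence $K_m$ is bounded, and (4.2) completes the proof of Theorem 2.1. ∎

## 5. Proof of Theorem 1.2

We may take $U$ to be a small coordinate polydisc with $D=\{z_1\cdots z_d=0\}$. Let $\widetilde U$ be the universal cover of $U\setminus D$. On it, the functions $w_j=z_j^{\beta_j}$ ($j\le d$) and $w_j=z_j$ ($j>d$) are local coordinates in which the flat cone metric is Euclidean. Derivatives in this section are taken in these coordinates.

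Let $H$ be the matrix of $W$, and put $H_\xi=\sum H_{i\bar j}\xi_i\bar\xi_j$ for unit $\xi\in\mathbb C^n$. A turn around $\{z_j=0\}$ multiplies $H_{j\bar l}$, $l\ne j$, by $e^{-2\pi i\beta_j}$. Thus each deck transformation $\gamma$ satisfies $H_\xi\circ\gamma=H_{g(\gamma)\xi}$, where $g$ is a homomorphism into the diagonal unitary matrices.

Consider the holomorphic map
$$
Z=\big(z,\ (z_j^{\beta_j})_{j\le d},\ (z_j^{1-\beta_j})_{j\le d}\big)
$$
on $\widetilde U$. We have $dz_j=\beta_j^{-1}z_j^{1-\beta_j}dw_j$ and $\beta_jz_j^{\beta_j-1}\zeta_j=dw_j-\beta_jw_j\partial\phi_j$. By (3.2), the matrix $G$ of $\omega$ is therefore a smooth function of $Z$. The equation reads $F(G^{-1/2}HG^{-1/2})=\psi$, and the argument of $F$ stays in a compact subset of $\mathcal C$.

The linearization $L=a^{i\bar j}\partial_i\partial_{\bar j}$ is uniformly elliptic. Differentiating twice and using concavity, $dW=0$ and $\bar\partial Z=0$, we obtain
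$$
LH_\xi\ge-C|\partial Z|\,(|\partial Z|+|\partial H|).\tag{5.1}
$$
Concavity also gives $a^{i\bar j}(x)(H(y)-H(x))_{i\bar j}\ge-C|Z(y)-Z(x)|$. By ellipticity,
$$
|H(y)-H(x)|\le C\max_{|\xi|=1}\big(H_\xi(y)-H_\xi(x)\big)^++C|Z(y)-Z(x)|.
$$

Let $d\xi$ be normalized measure on the unit sphere. The last inequality has the following consequence. Suppose that $X\subset\widetilde U$ and $\Omega=\operatorname{osc}_XH\ge C\operatorname{osc}_XZ$, with $C$ large. Then for every $x\in X$,
$$
\sup_XH_\xi-H_\xi(x)\ge c\,\Omega\quad\text{on a set of $\xi$ of measure at least }c.\tag{5.2}
$$
Indeed, choose $y\in X$ with $|H(y)-H(x)|\ge\Omega/3$, and take $\xi$ near a top eigenvector of $H(y)-H(x)$.

Let $B(x,R)$ be the product of the metric discs of radius $R$ about the $x_j$ in the factors of the flat cone. We consider only small $R$. Put
$$
N_0=2/\min_j\beta_j,\qquad \nu=\min_j\min\{1,\beta_j^{-1}-1\}.
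$$
If $|x_j|^{\beta_j}\ge N_0R$, the $j$-th disc is an ordinary Euclidean disc. Otherwise $|w_j|\le CR$ on it. Each entry of $Z$ is a power of some $w_j$ with exponent at least $\nu$. Hence
$$
\operatorname{osc}Z\le CR^\nu\quad\text{on each component of the preimage of }B(x,R)\setminus D.\tag{5.3}
$$

### 5.1. Regular polydiscs

Call $B=B(x,R)$ *regular* if for each $j\le d$ either $x_j=0$ or $|x_j|^{\beta_j}\ge N_0R$. For such a polydisc let $I=\{j\le d:x_j=0\}$, and let $r_j$ be the distance to $x_j$ in the $j$-th factor. Put
$$
\kappa=\frac1{4n},\qquad B'=B(x,\kappa R),\qquad B^\delta=\overline{B(x,R/2)}\cap\{r_j\ge\delta R\text{ for all }j\in I\}.
$$

We call a continuous function $v$ on $B\setminus D$ a *supersolution* if at each point it is touched from above by a smooth $\tilde v$ with $L\tilde v\le0$ at that point. Here $L$ may be any operator $a^{i\bar j}\partial_i\partial_{\bar j}$ with fixed ellipticity constants.

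**Lemma 5.1.** *There is $\delta\in(0,\frac14)$, depending only on $n$ and the ellipticity constants, such that every nonnegative supersolution on a regular polydisc satisfies*
$$
\inf_{B'\setminus D}v\ge\frac1{2(n+1)}\min_{B^\delta}v.
$$

*Proof.* Scale to $R=1$ and put $\varphi=1+\sum_{j\in I}r_j-8n\sum_{j=1}^nr_j^2$. Then $\varphi\le n+1$ on $B$, $\varphi\ge\frac12$ on $B'$, and $\varphi<0$ on $\partial B(x,\frac12)$. Moreover $L\varphi\ge c\sum_{j\in I}r_j^{-1}-C$. For small $\delta$ this is positive wherever $r_j<\delta$ for some $j\in I$.

Let $m=\min_{B^\delta}v$, which we may assume positive. For $\eta>0$ consider
$$
v-\frac{m}{n+1}\varphi-\eta\sum_{j\in I}\log r_j\quad\text{on }\overline{B(x,\tfrac12)}\setminus D.
$$
This function tends to $+\infty$ at $D$, and it is nonnegative on $B^\delta$ and on $\partial B(x,\frac12)$. It has no local minimum elsewhere, because there $L\varphi>0$ and each $\log r_j$ is pluriharmonic. So it is nonnegative, and we let $\eta\to0$. ∎

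Let $\widetilde B$ be a component of the preimage of $B\setminus D$. Denote by $\widetilde B'$ and $\widetilde B^\delta$ its parts over $B'$ and $B^\delta$.

**Proposition 5.2.** *If $B$ is regular, then*
$$
\operatorname*{osc}_{\widetilde B}H\le C\int\Big(\sup_{\widetilde B}H_\xi-\sup_{\widetilde B'}H_\xi\Big)d\xi+CR^\nu.
$$

*Proof.* Write $\Omega$ for the left side, and $M_\xi,M_\xi'$ for the two suprema. We may assume that $\Omega$ exceeds a large multiple of $R^\nu$, so that (5.2) applies to $\widetilde B$.

*Step 1: removing the error terms.* Fix $C_3$ with $H+C_3\mathrm{Id}\ge0$, and let $Q=\operatorname{tr}[(H+C_3\mathrm{Id})^2]$. By (5.1), $LQ\ge c|\partial H|^2-C|\partial Z|^2$. Let $Z_0$ be a value of $Z$ on $\widetilde B$, with the entries belonging to $j\in I$ replaced by zero. Since $L|Z-Z_0|^2\ge c|\partial Z|^2$, the function
$$
E=R^\nu Q+C_4R^{-\nu}|Z-Z_0|^2
$$
satisfies $L(H_\xi+E)\ge0$ for all unit $\xi$, once $C_4$ is large. Also $0\le E\le CR^\nu$, and $E$ is invariant under the deck group $\mathbb Z^I$ of $\widetilde B$. Thus
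$$
v_\xi=M_\xi-H_\xi+\sup E-E
$$
satisfies $Lv_\xi\le0$ and $v_\xi\ge M_\xi-H_\xi\ge0$.

*Step 2: leaving the divisor.* Let $\mathbb T$ be the closure of $g(\mathbb Z^I)$, a compact group. We have $M_{g\xi}=M_\xi$ for $g\in\mathbb T$. Therefore
$$
\inf_{\gamma\in\mathbb Z^I}v_\xi\circ\gamma=\min_{g\in\mathbb T}v_{g\xi}
$$
descends to a nonnegative supersolution on $B\setminus D$. Lemma 5.1 gives
$$
\inf_{\widetilde B^\delta}v_\xi\le C\inf_{\widetilde B'}v_\xi\le C(M_\xi-M_\xi'+R^\nu).\tag{5.4}
$$

*Step 3: comparing the sheets.* Let $X_0\subset\widetilde B^\delta$ be the compact fundamental domain $\{0\le\arg z_j\le2\pi,\ j\in I\}$. Given $\eta>0$, choose a finite set $\Sigma\subset\mathbb Z^I$ whose image under $g$ is $\eta$-dense in $\mathbb T$.

Let $y\in\widetilde B^\delta$, say $y\in\gamma X_0$. Choose $\sigma\in\Sigma$ with $|g(\gamma\sigma)-\mathrm{Id}|\le\eta$. The entries of $H$ changed by the deck group are $H_{j\bar l}$ with $j\in I$, $l\ne j$, and their conjugates. They satisfy
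$$
|1-e^{2\pi i\beta_j}|\,|H_{j\bar l}|\le\Omega.\tag{5.5}
$$
Hence $|H\circ(\gamma\sigma)-H|\le C\eta\Omega$, with $C$ independent of $\eta$.

The Krylov–Safonov weak Harnack inequality [15, Theorem 9.22] provides $p\in(0,1]$ with the following property. The $L^p$ mean over a ball of a nonnegative supersolution defined on the doubled ball is at most a constant times its infimum over the ball. Deck transformations are isometries. So $y$ can be joined to a cover of $\gamma\sigma X_0$ by chains of overlapping balls of radius $cR$, whose number is bounded in terms of $\Sigma$. It follows that the mean of $v_\xi^p$ over $\gamma\sigma X_0$ is at most $C_\eta v_\xi(y)^p$.

Transferring this bound to $X_0$ gives
$$
\frac1{|X_0|}\int_{X_0}(M_\xi-H_\xi)^p\le C_\eta v_\xi(y)^p+(C\eta\Omega)^p.
$$
Take the infimum over $y$, use (5.4), and integrate in $\xi$. By (5.2) and Jensen's inequality,
$$
c\,\Omega^p\le C_\eta\Big(\int(M_\xi-M'_\xi)\,d\xi+R^\nu\Big)^p+(C\eta\Omega)^p.
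$$
Fixing $\eta$ small absorbs the last term and proves the proposition. ∎

### 5.2. Arbitrary polydiscs

Fix $x\in U'\setminus D$ and a lift $\tilde x$. Let $X_R$ be the component containing $\tilde x$ of the preimage of $B(x,R)\setminus D$. The function
$$
e(R)=\int\Big(\sup_{X_R}H_\xi-H_\xi(\tilde x)\Big)d\xi
$$
is bounded and nondecreasing.

Put $R_i=\frac R2(\kappa/2N_0)^i$ for $0\le i\le d$. The $d+1$ intervals $(\kappa R_i/2,\,N_0R_i]$ are disjoint, so one of them contains none of the numbers $|x_j|^{\beta_j}$, $j\le d$. For this $i$, form $\hat x$ from $x$ by setting to zero those $x_j$, $j\le d$, with $|x_j|^{\beta_j}\le\kappa R_i/2$. Then $B=B(\hat x,R_i)$ is regular, and
$$
B(x,\kappa_0R)\subset B'\subset B\subset B(x,R),\qquad \kappa_0=\tfrac\kappa4(\kappa/2N_0)^d.
$$
Proposition 5.2 gives
$$
e(\kappa_0R)\le C\big(e(R)-e(\kappa_0R)\big)+CR^\nu.
$$
Iteration [15, Lemma 8.23] yields $e(R)\le CR^\alpha$ for some $\alpha\in(0,\nu)$. By (5.2) and (5.3),
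$$
\operatorname*{osc}_{X_R}H\le CR^\alpha.\tag{5.6}
$$

For $R=2|w_j(x)|$, the set $X_R$ is invariant under the turn around $\{z_j=0\}$. Arguing as in (5.5), we get
$$
|H_{j\bar l}|\le C|w_j|^\alpha\qquad(j\le d,\ l\ne j).\tag{5.7}
$$

The coefficients of $W$ in the single-valued coframe of Section 1 differ from those of $H$ by constants and, off the diagonal, by phases $e^{\pm i(\beta_j-1)\arg z_j}$. Along a minimizing geodesic of length less than $R$ starting from $x$, such a phase changes by at most $C\min\{1,R/|w_j(x)|\}$. Hence (5.6) and (5.7) show that these coefficients are $\alpha$-Hölder, and that the mixed ones vanish on the divisor. This proves Theorem 1.2. ∎

## 6. Proof of Theorem 1.3

(a) The constant $\psi$ depends only on cohomology classes, so it is the same for the pair $(\chi_\varepsilon,\omega_\varepsilon)$. We use [24, Corollary 3]. Written in eigenvalues, it says that the smooth quotient equation is solvable if $\mu^\varepsilon\in\Gamma_k$ and $\lim_{t\to\infty}f(\mu^\varepsilon+te_i)>\psi$ for each coordinate vector $e_i$.

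Symmetry and concavity give $f(\mu^\varepsilon+te_i)\ge f(\mu^\varepsilon+te_1)$. The hypothesis therefore follows from (S) for small $\varepsilon$, and Corollary 2.2 with $t_m=1$ gives the result.

(b) The metric $\omega$ has the form (1.1) after the Hermitian metrics are rescaled. We apply (a) with $k=n$ and $l=n-1$, so that $f=n/\sum\lambda_i^{-1}$ and $\psi=n/c$. Take
$$
\chi=\chi_0+A\delta\sum_jdd^c|s_j|^{2\beta_j},\qquad \Pi=\delta\sum_j\beta_j^2S_j^{\beta_j-1}\Pi_j\ge0.
$$
By (3.2), $\chi\ge(1-CA\delta)\chi_0+A\Pi$ and $\omega\le(1+C\delta)\omega_0+\Pi$.

By compactness there is $c_0>0$ such that the trace of $\omega_0$ with respect to $\chi_0$ on any complex tangent hyperplane is at most $c-c_0$. The sum $\sum_{i\ge2}\mu_i^{-1}$ is the largest such trace of $\omega$ with respect to $\chi$. Therefore
$$
\sum_{i\ge2}\frac1{\mu_i}\le\frac{1+C\delta}{1-CA\delta}(c-c_0)+\frac{n-1}A\le c-\frac{c_0}2,
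$$
if $A$ is chosen large and then $\delta$ small. This implies (S). The resulting form $W$ has eigenvalues in a compact subset of $\Gamma_n$, so it is a cone metric.

(c) For small $\varepsilon$, both hypotheses hold for $\mu^\varepsilon$. They say that $\chi_\varepsilon$ is a subsolution with supercritical phase. By the theorem of Collins, Jacob and Yau [11, Theorem 1.2], the smooth equation $\sum_i\operatorname{arccot}\lambda_i^\varepsilon[\chi_\varepsilon+dd^cu]=\vartheta$ then has a solution.

It remains to put the equation in the form (1.2). The set
$$
\mathcal S=\Big\{\lambda:\sum_i\operatorname{arccot}(\lambda_i-b)\le\vartheta\Big\}
$$
is convex, since $\vartheta<\pi$ [28]. Fix $b$ so large that $\mathcal S\subset\mathbf 1+\Gamma_n$ and $\chi+b\omega\ge\omega$. For $\lambda\in\Gamma_n$, define $f(\lambda)>0$ by $\lambda/f(\lambda)\in\partial\mathcal S$.

By the implicit function theorem, $f$ is smooth with $f_i>0$. It is homogeneous of degree one and has convex superlevel sets, so it is concave. It vanishes on $\partial\Gamma_n$ because $f\le\min_i\lambda_i$. Thus Condition (F) holds.

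The equation becomes $f(\lambda[\chi+b\omega+dd^cu])=1$. The form $\chi+b\omega$ is again of type (1.1), and the first hypothesis of (c) gives Condition (S) for it. Corollary 2.2 completes the proof. ∎
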